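\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[Asymptotic expansion for Haar unitary matrices]{A short proof of the asymptotic expansion for smooth functions of Haar unitary and deterministic matrices}
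\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parraud showed that the expected trace of a smooth function of a polynomial in independent Haar unitary matrices and deterministic matrices has an expansion in powers of $N^{-2}$, with an explicit remainder and with coefficients supported on the spectrum of the free model. We give a short self-contained proof, which needs two derivatives fewer and yields smaller constants. The idea is to multiply each Haar matrix by two Cayley transforms of GUE matrices. This does not change its law, and it produces a free Haar unitary once the GUE matrices are replaced by semicircular variables.
\end{abstract}

\maketitle

\section{Introduction}

The moments of the classical unitarily invariant ensembles can be expanded in powers of $N^{-2}$. For Gaussian matrices this is the genus expansion \cite{HZ}, and for Haar unitary matrices it follows from the Weingarten calculus \cite{CS}. To locate eigenvalues one needs such expansions for smooth test functions, an approach that goes back to Haagerup and Thorbj\o rnsen \cite{HT} and Schultz \cite{Sch}. Expansions to every order, with arbitrary deterministic matrices allowed in the polynomial, were obtained by Parraud, first for GUE matrices \cite{ParG} and then for Haar unitary matrices \cite{ParU}.

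The unitary case was much the harder one. In \cite{ParU} the Haar matrices are joined to free Haar unitaries by a free unitary Brownian motion. This takes an infinite time, and a long cancellation argument is needed to show that the resulting integrals converge. The polynomial method has since given a short proof in the absence of deterministic matrices \cite{CGV}, see also \cite{CN}. That method compares one model across all large dimensions. A given family of $N\times N$ matrices can in general be reproduced only in dimensions divisible by $N$, and to our knowledge the method has not been extended to this setting.

This paper gives a short proof of the full statement. We write $\tr_N$ for the normalized trace and $\norm{f}_{\CC^j}=\sum_{l=0}^j\sup_{\R}|f^{(l)}|$. Polynomials may involve the adjoints of their arguments.

\begin{theorem}\label{main}
Consider the following data:
\begin{itemize}
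\item $U^N=(U_1^N,\dots,U_d^N)$, independent $N\times N$ Haar unitary matrices;
\item $Z^N=(Z_1^N,\dots,Z_q^N)$, deterministic $N\times N$ matrices;
\item $u=(u_1,\dots,u_d)$, free Haar unitaries which are free from $\M_N(\C)$;
\item $P$, a self-adjoint linear combination of $\mathbf m\geq1$ monomials of degree at most $n$, where $n\geq 1$, with coefficients of modulus at most $c_{\max}$.
\end{itemize}
Set $K_N=\max\{1,\norm{Z_1^N},\dots,\norm{Z_q^N}\}$, $C_{\max}=\max\{1,c_{\max}\}$, and
$$\Lambda=\mathbf m\,C_{\max}K_N^n,\qquad B_0=1,\qquad B_i=(60\,n\,i^2)^{4i}\quad(i\geq1).$$
There are linear forms $f\in\CC^{4i+1}(\R)\mapsto\alpha_i^P(f,Z^N)$, $i\geq0$, which depend on $N$ and $Z^N$ only through the $*$-distribution of $Z^N$, such that for all $k\geq0$ and $f\in\CC^{4k+5}(\R)$,
\begin{equation}\label{remainder}
\bigg|\,\E\Big[\tr_N f\big(P(U^N,Z^N)\big)\Big]-\sum_{i=0}^k\frac{\alpha_i^P(f,Z^N)}{N^{2i}}\bigg|\leq\frac{2B_{k+1}\Lambda^{4k+5}}{N^{2k+2}}\norm{f}_{\CC^{4k+5}}.
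\end{equation}
For all $i\geq0$ and $f\in\CC^{4i+1}(\R)$ they satisfy
\begin{equation}\label{coefficient}
\big|\alpha_i^P(f,Z^N)\big|\leq 2B_i\Lambda^{4i+1}\norm{f}_{\CC^{4i+1}},
\end{equation}
and $\alpha_i^P(f,Z^N)=0$ if $f$ vanishes on a neighborhood of the spectrum of $P(u,Z^N)$. Thus two functions which agree near this spectrum have the same coefficients.
\end{theorem}

This contains \cite[Theorem 1.1]{ParU}. There $f$ is of class $\CC^{4k+7}$, and with $D=CK_N^{n+1}C_{\max}\mathbf m\,n(n+1)$ the right-hand sides of \eqref{remainder} and \eqref{coefficient} are
$$N^{-2k-2}\norm{f}_{\CC^{4k+7}}D^{4k+6}k^{15k}\qquad\text{and}\qquad\norm{f}_{\CC^{4i+3}}D^{4i+2}i^{15i},$$
where $0^0=1$. Since $(k+1)^{k+1}\leq4^{k+1}k^k$, these bounds follow from ours with $C=960$. The coefficients are the same, as one sees by applying both results to $Z^N\otimes I_l$ and letting $l\to\infty$. They are given in terms of free variables by \eqref{defg} and \eqref{defT}.

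The proof rests on one observation. Let
\begin{equation}\label{cayley}
c(x)=\frac{1+\ii\sqrt2\,x}{1-\ii\sqrt2\,x}.
\end{equation}
If $U$ is a Haar matrix and $X_1,X_2$ are independent GUE matrices, then $c(X_1)c(X_2)U$ is again a Haar matrix. If $x_1,x_2$ are free semicircular variables, then $c(x_1)c(x_2)U$ is a Haar unitary free from $\M_N(\C)$, whatever the value of $U$. So the Gaussian interpolation $\sqrt t\,X+\sqrt{1-t}\,x$, $t\in[0,1]$, leads exactly from the free model to the random one. The error is $N^{-2}$ times an expected trace of the same kind as the one we started with. It still contains $U$, so we insert two new GUE matrices and repeat. Every parameter ranges over $[0,1]$, and no Brownian motion, Weingarten calculus or concentration of measure is needed.

Several ingredients come from earlier work.
\begin{itemize}
\item The interpolation between GUE matrices and semicircular variables is due to Collins, Guionnet and Parraud \cite{CGP}. The exact formula for its error, and the idea of iterating it, are due to Parraud \cite{ParG}. We use a form close to that of Jekel \cite{Jek}, who gave a combinatorial proof for polynomials. Belinschi and Capitaine \cite{BC} applied the formula to Cayley transforms. We prove the version we need in full (Lemma \ref{crossing} and Step 3 of Proposition \ref{onestep}).
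\item Chen, Docter, Xu, Bouland and Hayden \cite{CDXBH} approximate the Haar measure by a product of two asymptotically traceless exponentials of GUE matrices, and multiply independent copies to improve the accuracy. Our factor $c(X_1)c(X_2)$ is a variant of theirs. A different coupling with the GUE was used by Collins and Male \cite{CM} to prove strong convergence.
\item We pass from resolvents to smooth functions by an almost analytic extension, as in \cite{HS}. Reading the support of a correction term from its Stieltjes transform goes back to \cite{Sch}.
\end{itemize}
What we add is the exact reduction to the Gaussian formula, obtained by keeping the Haar factor and inserting new GUE matrices at each order.

The main application of the theorem is the following statement, which is \cite[Corollary 1.2]{ParU}.

\begin{cor}\label{spectrum}
Fix $P$ and $0<\beta<1/2$, and assume that $\sup_NK_N<\infty$. Almost surely, for all large $N$, each eigenvalue of $P(U^N,Z^N)$ lies within $N^{-\beta}$ of the spectrum of $P(u,Z^N)$.
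\end{cor}

Section \ref{framework} fixes the notation and Section \ref{prelim} proves two lemmas on free variables. The theorem is proved in Section \ref{proof} and the corollary in Section \ref{conseq}.

\section{Framework and standard facts}\label{framework}

\subsection{Background from free probability}

We work in the reduced free product $(\A_N,\tau)$ of $(\M_N(\C),\tr_N)$, the $\CC^*$-algebra of $u$, and the $\CC^*$-algebra of a countable free semicircular system of variance $1$. The trace $\tau$ is faithful \cite[Theorem 7.9]{NS}. Random matrices are viewed as random elements of $\M_N(\C)\subset\A_N$. We use two textbook facts.

First, two families with the same $*$-distribution under faithful traces generate isomorphic $\CC^*$-algebras, through an isometric trace-preserving map which matches the generators \cite[Theorem 4.11]{NS}. Hence norms, spectra, and traces of expressions involving inverses depend only on the $*$-distribution.

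Second, let $y_1,\dots,y_p$ be linear combinations of the semicircular variables and $M_0,\dots,M_p\in\M_N(\C)$. Write the word $M_0y_1M_1\cdots y_pM_p$ around a circle. A non-crossing pairing $\pi$ of the $y_j$, drawn with chords, divides the disc into faces. Let $M_F$ be the product, in cyclic order, of the matrices on the boundary of the face $F$. Then \cite[Theorems 8.17 and 14.4]{NS}
\begin{equation}\label{wick}
\tau(M_0y_1M_1\cdots y_pM_p)=\sum_{\pi}\ \prod_{\{j,l\}\in\pi}\tau(y_jy_l)\prod_{F\text{ face of }\pi}\tr_N(M_F).
\end{equation}

\subsection{Words and their derivatives}

Until the last step of the proof of Theorem \ref{main}, we assume that
\begin{equation}\label{normalized}
\norm{Z_l^N}\leq1\text{ for all }l,\text{ and the moduli of the coefficients of }P\text{ sum to at most }1.
\end{equation}
Then $P(w,Z^N)$ has its spectrum in $[-1,1]$ for every tuple $w$ of unitaries. Note also that for self-adjoint $x$, the element $c(x)$ is unitary with adjoint $c(-x)$.

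\begin{defi}
Let $I$ and $J$ be disjoint finite sets. We denote by $\F_{I,J}$ the free unital algebra on the following letters:
\begin{itemize}
\item the \emph{constant letters} $U_l,U_l^*$ $(l\leq d)$ and $Z_l,Z_l^*$ $(l\leq q)$;
\item a \emph{Cayley letter} $c_\xi$ for each unit vector $\xi\in\R^{I\cup J}$;
\item a \emph{resolvent letter} $R_V$ for each $d$-tuple of words $V_l=c_{\xi_{l,1}}\cdots c_{\xi_{l,2p}}U_l$. The integer $p\geq0$ is its \emph{depth}.
\end{itemize}
We regard $P(V,Z)$ as an element of $\F_{I,J}$ by setting $V_l^*=U_l^*c_{-\xi_{l,2p}}\cdots c_{-\xi_{l,1}}$.

Fix $z\in\C\setminus[-1,1]$. For a self-adjoint family $y=(y_a)_{a\in I\cup J}$ and a $d$-tuple of unitaries $w$ in $\A_N$, the evaluation $Q\mapsto Q(y,w)$ is the algebra morphism which sends the constant letters to $w_l,w_l^*,Z_l^N,(Z_l^N)^*$, and
$$c_\xi\mapsto c\Big(\sum_a\xi_ay_a\Big),\qquad R_V\mapsto\big(z-P(V,Z)(y,w)\big)^{-1}.$$
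We write $Q(X,s,w)$ when $y$ consists of $X=(X_a)_{a\in I}$ and $s=(s_b)_{b\in J}$.
\end{defi}

\begin{defi}
For $a\in I\cup J$, let $\partial_a:\F_{I,J}\to\F_{I,J}\otimes\F_{I,J}$ be the linear map which obeys the Leibniz rule $\partial_a(AB)=\partial_aA\,(1\otimes B)+(A\otimes1)\,\partial_aB$, vanishes on the constant letters, and satisfies
\begin{equation}\label{derivative}
\partial_ac_\xi=\frac{\ii\,\xi_a}{\sqrt2}(1+c_\xi)\otimes(1+c_\xi),\qquad\partial_aR_V=(R_V\otimes1)\,\partial_aP(V,Z)\,(1\otimes R_V).
\end{equation}
We write $\partial_aQ=\sum Q'\otimes Q''$, and define the cyclic derivative by $\D_aQ=\sum Q''Q'$.
\end{defi}

Since $1+c(x)=2(1-\ii\sqrt2x)^{-1}$, both formulas in \eqref{derivative} are the usual rule for differentiating an inverse. Thus the derivative of $Q(y,w)$ with respect to $y_a$ in the direction $H$ is $\sum Q'(y,w)HQ''(y,w)$.

A \emph{change of variables} replaces the $y_a$ by real linear combinations of new variables, with orthonormal coefficient vectors. On words, it applies a linear isometry to all the vectors $\xi$, including those inside resolvent letters. It therefore sends each letter to a letter of the same kind.

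\subsection{The random matrices}

Let $X^N=(X_a^N)_{a\in I}$ be independent GUE matrices, independent of $U^N$. Each has the form $\sum_e\gamma_eH_e$, where the $\gamma_e$ are independent standard real Gaussian variables and the $H_e$ are self-adjoint matrices with $\sum_eH_e\otimes H_e=\frac1N\sum_{j,l}E_{j,l}\otimes E_{l,j}$. Here the $E_{j,l}$ are the matrix units. For $A,B\in\A_N$ set
$$\Theta(A,B)=\frac1N\sum_{j,l=1}^N\tau(AE_{j,l}BE_{l,j}).$$
For fixed $z$, every evaluated letter is bounded uniformly in $X^N$. Gaussian integration by parts therefore gives, for $a\in I$, $Q\in\F_{I,J}$ and fixed $s,w$,
\begin{equation}\label{ibp}
\E\big[\tau\big(X_a^NQ(X^N,s,w)\big)\big]=\sum\E\big[\Theta\big(Q'(X^N,s,w),Q''(X^N,s,w)\big)\big].
\end{equation}

\section{Preliminary lemmas}\label{prelim}

Let $\B$ be a unital $\CC^*$-subalgebra of $\A_N$. We say that $w=(w_1,\dots,w_d)$ is \emph{Haar over $\B$} if the $w_l$ are Haar unitaries and $w_1,\dots,w_d,\B$ are free. The first lemma is elementary, and its first part is classical.

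\begin{lemma}\label{haar}
\textup{(i)} If $w$ is Haar over $\B$ and $b_l,b_l'\in\B$ are unitary, then $(b_lw_lb_l')_l$ is Haar over $\B$.

\textup{(ii)} If $(x_1,\dots,x_{2d})$ is a free semicircular system, free from $\B$, then $(c(x_{2l-1})c(x_{2l}))_l$ is Haar over $\B$.
\end{lemma}

\begin{proof}
(i) Call a product $a_0w_{l_1}^{e_1}a_1\cdots w_{l_m}^{e_m}a_m$, with $m\geq1$, $e_j=\pm1$ and $a_j\in\B$, \emph{reduced} if $\tau(a_j)=0$ whenever $0<j<m$ and $(l_j,e_j)=(l_{j+1},-e_{j+1})$. Consider the alternating products of nonzero powers of the $w_l$ and centered elements of $\B$ in which some $w_l$ appears. Each of them is reduced. Conversely, each reduced product is a linear combination of them, as one sees by splitting every $a_j$ into its trace and its centered part. So a tuple of unitaries is Haar over $\B$ if and only if all its reduced products have trace zero. Substituting $b_lw_lb_l'$ for $w_l$ keeps a product reduced, because each constrained $a_j$ is only conjugated by a unitary.

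(ii) The Stieltjes transform of the semicircle law gives $\tau((1-\ii\lambda x_j)^{-1})=(\sqrt{1+4\lambda^2}-1)/(2\lambda^2)$ for $\lambda>0$. This equals $1/2$ at $\lambda=\sqrt2$, so $\tau(c(x_j))=0$. A nonzero power of $c(x_{2l-1})c(x_{2l})$ is then an alternating product of free centered elements, and has trace zero. Finally, different values of $l$ involve disjoint sets of free variables.
\end{proof}

When $A$ and $B$ are matrices, $\Theta(A,B)=\tau(A)\tau(B)$. The second lemma computes the difference when they also involve a free semicircular system $s=(s_b)_{b\in J}$. Let $\sigma=(\sigma^1,\dots,\sigma^4)$ consist of four free copies of $s$, and for $r\in[0,1]$ put
$$s^1=\sigma^1,\qquad s^2=r\sigma^1+\sqrt{1-r^2}\,\sigma^2,\qquad s^3=r\sigma^4+\sqrt{1-r^2}\,\sigma^3,\qquad s^4=\sigma^4.$$
Each $s^j$ is a free semicircular system, and $(s^4,s^3)$ is a free copy of $(s^1,s^2)$.

Fix self-adjoint matrices $X=(X_a)_{a\in I}$ and unitary matrices $U$, and abbreviate $A(X,s,U)$ to $A(s)$. For $A,B\in\F_{I,J}$, the changes of variables $s\to s^j$ define an element $\Gamma_r(A,B)$ of $\F_{I,J\times\{1,2,3,4\}}$ by
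\begin{equation}\label{gamma}
\Gamma_r(A,B)(\sigma)=\sum_{b\in J}\sum A'(s^1)\,B''(s^2)\,B'(s^3)\,A''(s^4).
\end{equation}
The inner sum runs over the terms of $\partial_bA=\sum A'\otimes A''$ and $\partial_bB=\sum B'\otimes B''$.

\begin{lemma}\label{crossing}
For $A,B\in\F_{I,J}$ and $b\in J$,
\begin{align}
\tau\big(s_bA(s)\big)&=(\tau\otimes\tau)\big(\partial_bA(s)\big),\label{sd}\\
\Theta\big(A(s),B(s)\big)-\tau\big(A(s)\big)\tau\big(B(s)\big)&=\frac1{N^2}\int_0^1\tau\big(\Gamma_r(A,B)(\sigma)\big)\,dr.\label{cross}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1:} We first prove the two identities when $A$ and $B$ are monomials in $s$ with coefficients in $\M_N(\C)$, and $\partial_bA=\sum_{A=A's_bA''}A'\otimes A''$. We use two consequences of \eqref{wick}.

A chord cuts the disc into two parts, which are paired independently. The sum over the pairings containing a given chord is thus the weight of that chord times the traces of the words on its two sides. Applied to the chord issued from $s_b$, this gives \eqref{sd}.

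Next, for a monomial $Y$, let $[Y]$ be the matrix such that $\tau(YH)=\tr_N([Y]H)$ for all $H\in\M_N(\C)$. By \eqref{wick}, $[Y]=\sum_\pi\omega_\pi M_\pi$, where $M_\pi$ is the ordered product of the coefficients of $Y$ lying on the same face as $H$, and $\omega_\pi$ is the weight of the chords and of the other faces. Suppose that $Y$ and $\widetilde Y$ involve disjoint sets of free semicircular variables. Then no chord joins them, so a pairing of $Y\widetilde Y$ is a couple $(\pi,\widetilde\pi)$, with weight $\omega_\pi\omega_{\widetilde\pi}\tr_N(M_\pi M_{\widetilde\pi})$. Hence
\begin{equation}\label{factor}
\tau(Y\widetilde Y)=\tr_N\big([Y][\widetilde Y]\big).
\end{equation}

Now let $\chi(r)=\Theta(A(s^1),B(s^2))$. We have $\chi(1)=\Theta(A(s),B(s))$, and by \eqref{factor},
$$\chi(0)=\frac1N\sum_{j,l}\tr_N\big([A(s)]E_{j,l}[B(s)]E_{l,j}\big)=\tau(A(s))\,\tau(B(s)).$$
In the expansion \eqref{wick} of $\chi(r)$, each chord joining $A$ to $B$ carries a factor $r$, and nothing else depends on $r$. Differentiating amounts to marking one such chord and removing its factor $r$. Cutting along the marked chord gives
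$$\chi'(r)=\sum_{b\in J}\sum\frac1N\sum_{j,l}\tau\big(A''(s^1)E_{j,l}B'(s^2)\big)\,\tau\big(B''(s^2)E_{l,j}A'(s^1)\big).$$
In the first trace we may replace $(s^1,s^2)$ by its copy $(s^4,s^3)$. With $Y=A'(s^1)B''(s^2)$ and $\widetilde Y=B'(s^3)A''(s^4)$, each term becomes
$$\frac1N\sum_{j,l}\tr_N\big([\widetilde Y]E_{j,l}\big)\tr_N\big([Y]E_{l,j}\big)=\frac1{N^2}\tr_N\big([Y][\widetilde Y]\big)=\frac1{N^2}\tau(Y\widetilde Y),$$
by \eqref{factor} again. Integrating over $r$ proves \eqref{cross}. By linearity, both identities hold for polynomials.

\textbf{Step 2:} We extend them by density. Let $\B$ be the $\CC^*$-algebra generated by $\M_N(\C)$ and $s$, and let $\widehat\otimes$ denote the projective tensor product. The space $\B\oplus(\B\widehat\otimes\B)^J$, with the sum of the norms, is a Banach algebra for the product
$$(A,\kappa)(B,\rho)=\big(AB,\ \kappa\,(1\otimes B)+(A\otimes1)\,\rho\big).$$
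Let $\G$ be the closure of the subalgebra formed by the pairs $\underline A=(A(s),(\partial_bA(s))_b)$ with $A$ a polynomial. Each substitution $s\to s^j$ extends to an isometric morphism on $\B$, so both sides of \eqref{sd} and \eqref{cross} are continuous in $\underline A$ and $\underline B$. It is therefore enough to show that the pair attached to each letter lies in $\G$.

Suppose that $(T,\kappa)\in\G$ and that $T$ is invertible. Then $(T,\kappa)$ has the inverse
$$\big(T^{-1},\,-(T^{-1}\otimes1)\,\kappa\,(1\otimes T^{-1})\big).$$
Choose a polynomial $A$ with $\norm{1-TA(s)}<1$, and put $(G,\rho)=1-(T,\kappa)\underline A$. Since $\norm{(G,\rho)^m}\leq\norm G^m+m\norm G^{m-1}\norm\rho$, the series $\underline A\sum_{m\geq0}(G,\rho)^m$ converges in $\G$, and its sum is this inverse. Applying this first to $T=1-\ii\sqrt2\sum_a\xi_ay_a$ with $y=(X,s)$, and then to $T=z-P(V,Z)(s)$, we obtain the Cayley and resolvent letters with the derivatives \eqref{derivative}.
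\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{One step of the expansion}

For $Q\in\F_{I,J}$, let $(x,s)$ be a free semicircular system indexed by $I\cup J$, and set
$$\phi_N(Q)=\E\big[\tau\big(Q(X^N,s,U^N)\big)\big],\qquad\phi(Q)=\tau\big(Q(x,s,u)\big).$$

\begin{defi}\label{defL}
Given $Q\in\F_{I,J}$ and $t,r\in[0,1]$, we build $L_{t,r}Q$ in three stages.
\begin{itemize}
\item \emph{Insertion.} Enlarge $I$ to $\widehat I$ by $2d$ new indices, with basis vectors $e_1,\dots,e_{2d}$. Define $\widehat Q\in\F_{\widehat I,J}$ by the substitutions
$$U_l\to c_{e_{2l-1}}c_{e_{2l}}U_l,\qquad U_l^*\to U_l^*c_{-e_{2l}}c_{-e_{2l-1}},$$
made everywhere in $Q$, including inside the resolvent letters.
\item \emph{Interpolation.} Enlarge $J$ to $\widehat J$ by a copy of $\widehat I$. For $A\in\F_{\widehat I,J}$, define $A_t\in\F_{\widehat I,\widehat J}$ by the change of variables
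$$A_t\big(X,(x,s),U\big)=A\big(\sqrt t\,X+\sqrt{1-t}\,x,\ s,\ U\big).$$
\item \emph{Differentiation.} With the inner sum running over the terms of $\partial_a\D_a\widehat Q=\sum A\otimes B$, set
$$L_{t,r}Q=\frac12\sum_{a\in\widehat I}\sum\Gamma_r(A_t,B_t)\ \in\ \F_{\widehat I,\,\widehat J\times\{1,2,3,4\}}.$$
\end{itemize}
This construction does not depend on $N$, $Z^N$ or $z$.
\end{defi}

\begin{prop}\label{onestep}
For every $Q\in\F_{I,J}$,
$$\phi_N(Q)=\phi(Q)+\frac1{N^2}\int_{[0,1]^2}\phi_N(L_{t,r}Q)\,dt\,dr.$$
\end{prop}

\begin{proof}
\textbf{Step 1:} Conditionally on all the GUE matrices, the insertion multiplies each $U_l^N$ on the left by a fixed unitary matrix. By invariance of the Haar measure, $\phi_N(Q)=\phi_N(\widehat Q)$.

\textbf{Step 2:} Fix a value $U$ of $U^N$, and let $\E_X$ be the expectation over the GUE matrices. From now on, words carrying the index $t$ are evaluated at $(X^N,(x,s),U)$. Set $\psi(t)=\E_X[\tau(\widehat Q_t)]$. The average of $\psi(1)$ over $U$ is $\phi_N(\widehat Q)$. At the other end, if $x_1,\dots,x_{2d}$ are the semicircular variables attached to the new indices,
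$$\psi(0)=\tau\big(Q((x_a)_{a\in I},s,w)\big),\qquad w_l=c(x_{2l-1})c(x_{2l})U_l.$$
By Lemma \ref{haar}, $w$ is Haar over the algebra generated by $\M_N(\C)$, $(x_a)_{a\in I}$ and $s$. So is $u$. Hence $\psi(0)=\phi(Q)$ for every $U$.

\textbf{Step 3:} The evaluated letters are bounded and $\norm{X_a^N}$ is integrable. So $\psi$ is continuous on $[0,1]$, and for $0<t<1$,
$$\psi'(t)=\frac12\sum_{a\in\widehat I}\E_X\bigg[\tau\bigg(\Big(\frac{X_a^N}{\sqrt t}-\frac{x_a}{\sqrt{1-t}}\Big)(\D_a\widehat Q)_t\bigg)\bigg].$$
The derivatives of $(\D_a\widehat Q)_t$ with respect to $X_a$ and $x_a$ are $\sqrt t\sum A_t\otimes B_t$ and $\sqrt{1-t}\sum A_t\otimes B_t$. Using \eqref{ibp} and \eqref{sd}, and then \eqref{cross} for the semicircular system $(x,s)$, we get
\begin{align*}
\psi'(t)&=\frac12\sum_{a\in\widehat I}\sum\E_X\big[\Theta(A_t,B_t)-\tau(A_t)\tau(B_t)\big]\\
&=\frac1{N^2}\int_0^1\E_X\big[\tau\big((L_{t,r}Q)(X^N,\sigma,U)\big)\big]\,dr.
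\end{align*}
Integrate over $t$ and average over $U$.
\end{proof}

\subsection{The expansion of the resolvent}

Let $W_0=R_U\in\F_{\emptyset,\emptyset}$ be the resolvent letter of depth $0$, and let $W_i=L_{t_i,r_i}W_{i-1}$. Put
\begin{equation}\label{defg}
g_i(z)=\int_{[0,1]^{2i}}\phi(W_i)\,dt\,dr,\qquad h_i(z)=\int_{[0,1]^{2i}}\phi_N(W_i)\,dt\,dr.
\end{equation}
Proposition \ref{onestep} says that $h_i=g_i+N^{-2}h_{i+1}$. Therefore, for $z\notin[-1,1]$,
\begin{equation}\label{resolvent}
\E\Big[\tr_N\big((z-P(U^N,Z^N))^{-1}\big)\Big]=\sum_{i=0}^k\frac{g_i(z)}{N^{2i}}+\frac{h_{k+1}(z)}{N^{2k+2}}.
\end{equation}
To estimate these functions we count letters.

\begin{lemma}\label{count}
For $i\geq1$, $W_i$ is a linear combination of words having between $2$ and $4i+1$ resolvent letters, with coefficients whose moduli sum to at most $B_i=(60ni^2)^{4i}$.
\end{lemma}

\begin{proof}
We obtain $W_i$ from $W_0$ by $i$ insertions and $4i$ differentiations. The other operations are changes of variables and reorderings, which preserve the number of letters of each kind. A \emph{term} will mean a word or a tensor product of words. We count the letters of all its factors together, and we do not count those inside resolvent letters.

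By \eqref{derivative}, $\partial_a$ turns a term into a sum of new terms with coefficients $\gamma\xi_a$, where the new term, the scalar $\gamma$ and the unit vector $\xi$ do not depend on $a$. The four derivatives in $L_{t,r}$ form two pairs, each with a common summation index. Summing over that index gives a factor $\sum_a\xi_a\xi_a'$ of modulus at most $1$. So we only need to bound $\sum|\gamma|$ at each differentiation. There are two cases.
\begin{itemize}
\item Differentiating a Cayley letter adds at most one Cayley letter, and contributes $2\sqrt2$ to $\sum|\gamma|$.
\item Differentiating a resolvent letter of depth $p$ adds one resolvent letter, at most $n$ letters $U_l$ or $U_l^*$, and at most $2pn+1$ Cayley letters. Each monomial of $P(V,Z)$ has at most $2pn$ Cayley letters, so by \eqref{normalized} the contribution is at most $2\sqrt2\cdot2pn$.
\end{itemize}
An insertion raises each depth by one and adds two Cayley letters for each $U_l$ or $U_l^*$. By induction, after $p\geq1$ insertions and $j$ differentiations a term has at most $j+1$ resolvent letters, all of depth $p$, at most $jn$ letters $U_l$ or $U_l^*$, and at most $j(2pn+1)$ Cayley letters. For $p\leq i$ and $j<4i$, the next differentiation thus has
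$$\sum|\gamma|\leq2\sqrt2\,\big(j(2pn+1)+(j+1)2pn\big)\leq15(j+1)pn\leq60ni^2.$$
Multiplying these $4i$ bounds gives $B_i$. Finally, there are two resolvent letters after the first differentiation, and none is ever removed.
\end{proof}

The construction also shows that the coefficients and the vectors $\xi$ in $W_i$ are continuous in the parameters, so the integrands in \eqref{defg} are continuous.

Write $z=\lambda+\ii\eta$, and let $\Omega$ be the rectangle $|\lambda|\leq2$, $|\eta|\leq1$. Let $S\subset[-1,1]$ be the spectrum of $P(u,Z^N)$.

\begin{prop}\label{bounds}
Let $i\geq1$. The function $h_i$ is holomorphic on $\C\setminus[-1,1]$, and $g_i$ extends holomorphically to $\C\setminus S$. With $B=B_i$ and $\nu=4i$, both $g=g_i$ and $g=h_i$ satisfy
\begin{equation}\label{growth}
\sup_{\partial\Omega}|g|\leq B,\qquad\int_{-2}^2|g(\lambda+\ii\eta)|\,d\lambda\leq\frac{\pi B}{|\eta|^{\nu}}\quad\text{for }0<|\eta|\leq1.
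\end{equation}
\end{prop}

\begin{proof}
A resolvent letter evaluates to $(z-T)^{-1}$ for some self-adjoint contraction $T$. Every other letter evaluates to a contraction which does not depend on $z$. This gives the holomorphy on $\C\setminus[-1,1]$.

In $\phi(W_i)$, each such $T$ has the form $P((b_lu_l)_l,Z^N)$, where the $b_l$ are unitaries built from semicircular variables. By Lemma \ref{haar}(i), $T$ has the same distribution as $P(u,Z^N)$, so its spectrum is $S$. Its resolvent is holomorphic on $\C\setminus S$ and bounded by $1/\operatorname{dist}(z,S)$ for all values of the parameters. Hence $g_i$ extends to $\C\setminus S$.

On $\partial\Omega$ all the letters evaluate to contractions, so Lemma \ref{count} gives the first bound. For the second, let $(z-T_1)^{-1}$ and $(z-T_2)^{-1}$ be two of the resolvents in an evaluated word. There are at most $4i-1$ others. With $\norm A_2^2=\tau(A^*A)$, the trace of the word has modulus at most
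$$|\eta|^{-(4i-1)}\norm{(z-T_1)^{-1}}_2\norm{(z-T_2)^{-1}}_2.$$
By the spectral theorem, $\int_\R\norm{(\lambda+\ii\eta-T_j)^{-1}}_2^2\,d\lambda=\pi/|\eta|$. We conclude with the Cauchy--Schwarz inequality and Lemma \ref{count}.
\end{proof}

\subsection{From resolvents to smooth functions}

\begin{lemma}\label{extension}
Let $K\subset[-1,1]$ be compact, and let $g$ be holomorphic on $\C\setminus K$ and satisfy \eqref{growth} for an integer $\nu\geq1$. There is a linear form $T_g$ on $\CC^{\nu+1}([-2,2])$, of norm at most $2B$, such that:
\begin{itemize}
\item $T_g(f)=\frac1{2\pi\ii}\oint_{\partial\Omega}fg\,dz$ if $f$ is a polynomial;
\item $T_g(f)=0$ if $f$ vanishes on a neighborhood of $K$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\bar\partial=\frac12(\partial_\lambda+\ii\partial_\eta)$, set
$$\widetilde f(z)=\sum_{j=0}^{\nu}f^{(j)}(\lambda)\frac{(\ii\eta)^j}{j!},\qquad\text{so that}\qquad\bar\partial\widetilde f(z)=\frac12f^{(\nu+1)}(\lambda)\frac{(\ii\eta)^\nu}{\nu!}.$$
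Define
\begin{equation}\label{defT}
T_g(f)=\frac1{2\pi\ii}\oint_{\partial\Omega}\widetilde f\,g\,dz-\frac1\pi\int_\Omega(\bar\partial\widetilde f)\,g\,d\lambda\,d\eta.
\end{equation}
The boundary of $\Omega$ has length $12$, so \eqref{growth} gives
$$|T_g(f)|\leq\frac{6B}\pi\sum_{j=0}^\nu\sup_{[-2,2]}|f^{(j)}|+B\sup_{[-2,2]}|f^{(\nu+1)}|.$$
This proves the norm bound.

The two properties come from Stokes' formula $\frac1{2\pi\ii}\oint F\,dz=\frac1\pi\int\bar\partial F\,d\lambda\,d\eta$. If $f$ vanishes near $K$, then $F=\widetilde fg$ extends by zero to a $\CC^1$ function on $\Omega$, and $T_g(f)=0$. If $f$ is a polynomial, apply the formula to $F=(\widetilde f-f)g$ on the two rectangles forming $\Omega\cap\{|\eta|\geq\varepsilon\}$. There $\bar\partial F=(\bar\partial\widetilde f)g$. By Taylor's formula $\widetilde f(z)-f(z)=O(|\eta|^{\nu+1})$, so by \eqref{growth} the sides $\eta=\pm\varepsilon$ contribute $O(\varepsilon)$. Letting $\varepsilon\to0$ gives the claim.
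\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first \eqref{normalized}. Using Proposition \ref{bounds} and Lemma \ref{extension}, define
$$\alpha_0^P(f,Z^N)=\tau\big(f(P(u,Z^N))\big),\qquad\alpha_i^P(f,Z^N)=T_{g_i}(f)\quad(i\geq1).$$
Then $|\alpha_i^P(f,Z^N)|\leq2B_i\norm f_{\CC^{4i+1}}$, and $\alpha_i^P(f,Z^N)=0$ when $f$ vanishes near $S$. Formula \eqref{defg} for $g_i$ involves only $Z^N$ and variables free from it. So the coefficients depend only on $P$, $f$ and the $*$-distribution of $Z^N$.

Let $f$ be a polynomial. Multiply \eqref{resolvent} by $f(z)/(2\pi\ii)$ and integrate over $\partial\Omega$. Cauchy's formula gives
$$\E\Big[\tr_Nf\big(P(U^N,Z^N)\big)\Big]=\sum_{i=0}^k\frac{\alpha_i^P(f,Z^N)}{N^{2i}}+\frac{T_{h_{k+1}}(f)}{N^{2k+2}}.$$
Every term is continuous on $\CC^{4k+5}([-2,2])$, where polynomials are dense. The identity therefore holds for all $f$ of class $\CC^{4k+5}$, and $|T_{h_{k+1}}(f)|\leq2B_{k+1}\norm f_{\CC^{4k+5}}$. This is the theorem with $\Lambda$ replaced by $1$.

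In general, write $P(U,Z)=\Lambda\widetilde P(U,Z/K_N)$. The polynomial $\widetilde P$ is self-adjoint, and $(\widetilde P,Z^N/K_N)$ satisfies \eqref{normalized}. Set
$$\alpha_i^P(f,Z^N)=\alpha_i^{\widetilde P}\big(f(\Lambda\,\cdot),Z^N/K_N\big).$$
The number $K_N$ is determined by the $*$-distribution of $Z^N$, and $\norm{f(\Lambda\,\cdot)}_{\CC^j}\leq\Lambda^j\norm f_{\CC^j}$ because $\Lambda\geq1$. All the assertions follow.
\end{proof}

\section{A consequence of Theorem \ref{main}}\label{conseq}

\begin{proof}[Proof of Corollary \ref{spectrum}]
We argue as in \cite{ParU}. By mollifying an indicator function, we get a smooth $f_N:\R\to[0,1]$ which vanishes near the spectrum of $P(u,Z^N)$, equals $1$ at distance at least $N^{-\beta}$ from it, and satisfies $\norm{f_N}_{\CC^j}=O(N^{\beta j})$ for each $j$. All its coefficients vanish. By \eqref{remainder}, the probability that some eigenvalue lies at distance at least $N^{-\beta}$ from this spectrum is at most
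$$N\,\E\big[\tr_Nf_N(P(U^N,Z^N))\big]=O\big(N^{\beta(4k+5)-2k-1}\big).$$
As $\beta<1/2$, this is summable in $N$ for $k$ large, and the Borel--Cantelli lemma applies.
\end{proof}

\end{document}
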